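\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\IMSE}{\mathrm{IMSE}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{Two-sided bounds and the optimal constant for the learning curve of Gaussian process regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Abstract}

We study the mean squared error of Gaussian process regression with $n$ independent design points. Le Gratiet and Garnier showed that it converges to an explicit eigenfunction series when the noise variance grows linearly with $n$. We prove a lower bound and a continued-fraction upper bound that hold for every $n$ and every noise level, with no assumption on the eigenvalues or the eigenfunctions. When the noise is bounded below, they give a necessary and sufficient condition for the series to be asymptotically exact. At fixed noise the condition always holds for compactly supported designs, but it can fail for heavy-tailed ones. We also determine how large the failure can be. If $r$ is the ratio of the largest prior variance to the noise variance, the worst asymptotic ratio of the learning curve to the series is $\max_{t>0}\E[(1+rt)/(1+rN_t)]$, where $N_t$ is Poisson with mean $t$. The previously known bound was $1+r$.

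\paragraph{Keywords:} Gaussian process regression, learning curves, generalization error, continued fractions, optimal constant.

\section{Introduction}

Gaussian process regression predicts a function from noisy observations and supplies the mean squared error of its own prediction. The average of this error over the inputs, as a function of the number $n$ of observations, is the learning curve. It tells the user how many experiments a given accuracy requires.

The learning curve is usually approximated by
\[
e_\tau=\sum_{p\ge0}\frac{\tau\lambda_p}{\tau+\lambda_p},
\]
where the $\lambda_p$ are the eigenvalues of the covariance kernel and $n\tau$ is the noise variance. Opper and Vivarelli \cite{OV99} obtained $e_\tau$ as a lower bound and expected it to be asymptotically tight. An upper bound appears in \cite{TWO99}. Sollich and Halees \cite{SH02} developed finer approximations and showed that the eigenvalues alone do not determine the curve. Le Gratiet and Garnier \cite{LG12} proved that the approximation and its pointwise version become exact, for every bounded continuous kernel, as $n\to\infty$ with $\tau$ fixed. In that regime the noise variance tends to infinity. A fixed noise variance corresponds to $\tau$ of order $1/n$ and is not covered.

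Later results that allow $\tau\to0$ are of two kinds. Those of the first kind have relative error $o(1)$ but restrict the kernel. They assume power-law eigenvalues together with bounds on the eigenfunctions \cite{JBM21,LGSL24}, or concentration of the features \cite{CM24,MS24}. Those of the second kind apply to every bounded kernel but lose a constant factor. The closest to our work is due to Mourtada and Rosasco \cite[Lemma 2]{MR22}. It places the expected generalization error between $e_\tau$ and $(1+r)e_\tau$, where $r$ is the largest prior variance divided by the noise variance. A related operator inequality is in \cite{CKPPR14}. These results do not say exactly when the approximation is valid, or how wrong it can be.

We answer both questions. The main theorem bounds the expected pointwise error from both sides, at any sample size and noise level. From it we derive a two-sided estimate of the remainder, a necessary and sufficient condition for the approximation when the noise is bounded below, and the optimal replacement for the factor $1+r$.

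The proof combines a variational principle with the Hoeffding decomposition \cite{H48}. Trial functions that are linear in the disorder are a classical source of bounds for random media \cite{B65}. Estimating a resolvent degree by degree is an idea from interacting particle systems \cite{LQSY04}, and a related Fock space method has recently been used for matrix concentration \cite{BKNPW26}. The scalar continued fractions that we meet are those of birth and death processes \cite{FG00}.

Section \ref{model} fixes the model. Section \ref{convergence} states the results, and Section \ref{examples} applies them to examples. The longer proofs are in the appendices.

\section{Gaussian process regression}\label{model}

Let $Z$ be a centered Gaussian process on $\R^d$ with continuous covariance kernel $k$, and suppose that $\kappa=\sup_xk(x,x)<\infty$. The results hold unchanged on any separable metric space. The design points $x_1,\dots,x_n$ are independent with law $\mu$, whose support is denoted by $\X$. We observe the values $Z(x_i)$ with independent Gaussian errors of variance $s$, and we put
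\[
\tau=s/n,\qquad r=\kappa/s .
\]
With $K=[k(x_i,x_j)]_{i,j}$ and $k(x)=[k(x,x_i)]_i$, the mean squared error of the best linear unbiased predictor and its integral are
\[
\sigma^2(x)=k(x,x)-k(x)^T(K+sI)^{-1}k(x),\qquad \IMSE=\int\sigma^2\,d\mu .
\]
Both are random through the design.

Let $\HH$ be the reproducing kernel Hilbert space of $k$. Put $\psi_x=k(x,\cdot)$ and $\Sigma=\int\psi_x\otimes\psi_x\,d\mu(x)$. The nonzero eigenvalues $\lambda_0\ge\lambda_1\ge\dots$ of $\Sigma$ are those of the Mercer expansion $k(x,x')=\sum_p\lambda_p\phi_p(x)\phi_p(x')$ on $\X$. We assume $\lambda_0>0$, and we only consider test points with $k(x,x)>0$. The Woodbury identity gives
\begin{equation}\label{wood}
\sigma^2(x)=\Big\langle\psi_x,\Big(I+\frac1s\sum_{i=1}^n\psi_{x_i}\otimes\psi_{x_i}\Big)^{-1}\psi_x\Big\rangle .
\end{equation}
For a bounded measurable weight $w\ge0$, define
\begin{align}
V[w](x)&=\Big\langle\psi_x,\Big(I+\int w(x')\,\psi_{x'}\otimes\psi_{x'}\,d\mu(x')\Big)^{-1}\psi_x\Big\rangle\nonumber\\
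&=\sup\Big\{f(x)^2:\ \|f\|_\HH^2+\int wf^2\,d\mu\le1\Big\}.\label{Vsup}
\end{align}
This is the error that remains when $Z$ is observed everywhere in white noise of precision $w\,d\mu$. It decreases as $w$ increases, and it is at most $k(x,x)$.

Constant weights give the limit found in \cite[Theorem 1]{LG12}. Indeed $v_\tau=V[1/\tau]$ satisfies
\[
v_\tau(x)=\sum_{p\ge0}\frac{\tau\lambda_p}{\tau+\lambda_p}\phi_p(x)^2\quad(x\in\X),\qquad \int v_\tau\,d\mu=e_\tau .
\]
We also write $g_\tau(x,x')=\langle\psi_x,(I+\Sigma/\tau)^{-1}\psi_{x'}\rangle$ and
\[
\dot v_\tau(x)=\tau\,\partial_\tau v_\tau(x)=\frac1\tau\int g_\tau(x,x')^2\,d\mu(x').
\]
The function $\tau\mapsto v_\tau(x)$ is nonnegative, nondecreasing and concave. Hence, for $L\ge1$,
\begin{equation}\label{concave}
\dot v_\tau\le v_\tau,\qquad v_{L\tau}\le v_\tau+(L-1)\dot v_\tau\le Lv_\tau .
\end{equation}
Finally, Jensen's inequality for the operator inverse in (\ref{wood}) gives the known bound $\E\sigma^2(x)\ge v_\tau(x)$.

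\section{Convergence of the learning curve}\label{convergence}

Our main theorem compares the random design with two white-noise models whose noise levels depend on the position.

\begin{theo}\label{T1}
Let $n\ge1$ and $s>0$. Define functions $h_{n+1},\dots,h_1$ by
\begin{equation}\label{CF}
h_{n+1}(x)=k(x,x),\qquad h_j=V\Big[\frac{n-j+1}{s+j\,h_{j+1}}\Big],\quad j=n,\dots,1 .
\end{equation}
Then, for every $x$,
\begin{equation}\label{sandwich}
V\Big[\frac{n+1}{s+v_\tau}\Big](x)\ \le\ \E\sigma^2(x)\ \le\ h_1(x).
\end{equation}
\end{theo}

\emph{Sketch of proof.} By (\ref{wood}), $\E\sigma^2(x)$ is the maximum of a quadratic functional over $\HH$-valued functions of the design. In the Hoeffding decomposition, this functional couples a component only with those obtained by adding or removing one point. A trial function of degree one gives the lower bound. For the upper bound we eliminate the components, starting from degree $n$. A component of degree $j$ is coupled with $j$ components of degree $j-1$ and shares its energy equally among them. This produces the factor $j$ in (\ref{CF}). Appendix \ref{AppA} contains the details.

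\paragraph{Remark 1} The self-consistent approximation of \cite{SH02} uses the constant weight $n/(s+\E\,\IMSE)$. In (\ref{CF}) the correction is local, and it is multiplied by $j$ at depth $j$. To see that this is sharp, call a kernel \emph{white} if $\X$ is discrete and $k(x,x')=\mathbf 1_{x=x'}$ on $\X$. At an atom of mass $p$ of such a model, Lemma \ref{BD} below gives
\[
\E\sigma^2=\E\frac1{1+r\,\Bin(n,p)},\qquad h_1=\E\frac1{1+r(1+p)\,\Bin\big(n,\frac p{1+p}\big)} .
\]
The two expressions have the same limit as $p\to0$ and $np\to t$, at every noise level.

\medskip
We now measure the error of the approximation $\sigma^2\approx v_\tau$. Put
\[
D_\tau(x)=\frac1\tau\int g_\tau(x,x')^2\frac{v_\tau(x')}{s+v_\tau(x')}\,d\mu(x'),\qquad
\bar D_\tau=\int D_\tau\,d\mu=\int\frac{v_\tau\dot v_\tau}{s+v_\tau}\,d\mu ,
\]
and $\theta=\sup_\X v_\tau/s$. Note that $\theta\le r$ and $D_\tau\le\theta v_\tau$.

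\begin{theo}\label{T2}
Let $n\ge3$ and $\rho=\frac n{n-1}\big(1+6(1+3r)\theta\big)$. For every $x$,
\begin{equation}\label{rem}
D_\tau(x)-\frac{v_\tau(x)}n\ \le\ \E\sigma^2(x)-v_\tau(x)\ \le\ \rho(1+\rho\theta)\,D_\tau(x).
\end{equation}
Now let $n\to\infty$, with $k$, $\mu$, $s$ and $x$ allowed to depend on $n$.
\begin{enumerate}
\item[(i)] If $\sigma^2(x)/v_\tau(x)\to1$ in probability, then $D_\tau(x)/v_\tau(x)\to0$.
\item[(ii)] If $r$ is bounded and $D_\tau(x)/v_\tau(x)\to0$, then $\sigma^2(x)/v_\tau(x)\to1$ in $L^1$.
\end{enumerate}
The same statements hold with $(\IMSE,e_\tau,\bar D_\tau)$ in place of $(\sigma^2(x),v_\tau(x),D_\tau(x))$.
\end{theo}

The proof is in Appendix \ref{AppB}. For fixed $\tau$ we have $\theta\le r=\kappa/(n\tau)$, so Theorem \ref{T2} contains the convergence in probability of \cite{LG12}, with a bias $O(1/n)$ that is uniform in $x$. For a fixed noise variance it gives the following result.

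\begin{prop}\label{P1}
Fix $k$, $\mu$ and $s$, and let $\tau=s/n$. Then $\IMSE/e_\tau\to1$, in probability or equivalently in $L^1$, if and only if
\begin{equation}\label{crit}
\int v_t\,\dot v_t\,d\mu=o(e_t)\qquad\text{as }t\to0 .
\end{equation}
If $\X$ is compact, then (\ref{crit}) holds, $\sup_x\E|\sigma^2(x)/v_\tau(x)-1|\to0$, and
\[
\E\,\IMSE=e_\tau+\frac{1+o(1)}s\int v_\tau\dot v_\tau\,d\mu+O(e_\tau/n).
\]
\end{prop}

\emph{Proof.} The quantity $\bar D_\tau$ lies between $(s+\kappa)^{-1}$ and $s^{-1}$ times $\int v_\tau\dot v_\tau\,d\mu$. Moreover $v_t$ and $\dot v_t$ change by bounded factors when $t$ changes by a factor of at most two. So the first claim follows from Theorem \ref{T2}.

A function in $\ker\Sigma$ is continuous and vanishes $\mu$-almost everywhere, hence on $\X$. For $x\in\X$ this means that $\psi_x\perp\ker\Sigma$, so $v_t(x)$ decreases to $0$ as $t\to0$. If $\X$ is compact, Dini's theorem gives $\theta\to0$. Then $\rho(1+\rho\theta)\to1$ and $\sup_xD_\tau/v_\tau\to0$, and Theorem \ref{T2} gives the other claims. $\blacksquare$

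\medskip
Condition (\ref{crit}) does not involve the noise variance. The next theorem determines how far from $e_\tau$ the learning curve can be when the condition fails. Let $N_t$ be a Poisson variable with mean $t$, and define
\begin{equation}\label{Cr}
C(r)=\max_{t>0}\ \E\,\frac{1+rt}{1+rN_t}.
\end{equation}

\begin{theo}\label{T3}
There is a finite $B(r)$, depending only on $r$, such that for all $k$, $\mu$, $n$ and $s$,
\begin{equation}\label{sharp}
e_\tau\ \le\ \E\,\IMSE\ \le\ \Big(C(r)+\frac{B(r)}n\Big)e_\tau .
\end{equation}
The constant $C(r)$ is optimal for every $r>0$. For the kernel $k(x,x')=(1-|x-x'|)_+$ and the fixed noise variance $s=1/r$, there is a design measure on $\R$ such that
\[
\limsup_{n\to\infty}\ \E\,\IMSE/e_{s/n}=C(r).
\]
\end{theo}

\emph{Sketch of proof.} Take $\kappa=1$. At each point $x$, we view $h_1(x)$ as a scalar continued fraction with parameters $u_1(x),u_2(x),\dots$. A maximum principle shows that $\int u_j\,d\mu\le e_{s/(n-j+1)}$ for $j\le n$. The scalar continued fraction is not concave in its parameters. We show that it nevertheless lies below its tangent plane at the maximizer of (\ref{Cr}), which gives $h_1\le\sum_jc_ju_j$ with $\sum_jc_j=C(r)$. Integration yields (\ref{sharp}). The full proof is in Appendix \ref{AppC}.

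\paragraph{Remark 2} Elementary expansions give $C(r)=1+r/4+O(r^2)$ as $r\to0$ and $C(r)\sim r/\mathrm e$ as $r\to\infty$. For $r=1$ the optimal constant is $1.298\ldots$, where \cite{MR22} gives $2$.

\medskip
Theorem \ref{T1} remains useful when the noise vanishes. For $m\ge1$ and $0<b<1$, let
\[
W(n,m,b)=\E\,\frac1{1-b+\frac{bm}n\,\Bin(n,1/m)} .
\]

\begin{prop}\label{P2}
Put $b=\lambda_0/(\lambda_0+\tau)$ and $m=\sup_\X v_\tau/(b\tau)$. For all $n$, $s$ and $x$,
\[
\frac{\E\sigma^2(x)}{v_\tau(x)}\ \le\ W(n,m+1,b)\ \le\ 1+\frac{3b(m+1)}n+\frac{(1+1/m)^{-n}}{1-b}.
\]
\end{prop}

The proof is in Appendix \ref{SecBD}. For the white kernel on $m$ equally likely points, the parameter $m$ of the proposition is the number of points, and the ratio equals $W(n,m,b)$. The first inequality is therefore sharp up to the shift from $m$ to $m+1$.

\section{Examples of rates of convergence}\label{examples}

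In the first two examples, $k$ is the Mat\'ern kernel with spectral density proportional to $(1+|\omega|^2)^{-\nu-d/2}$, so that $\HH=H^{\nu+d/2}(\R^d)$. The design has a density $\pi$, which is either bounded above and below on $[0,1]^d$ and zero elsewhere, or comparable to a negative power of $1+|x|$. With $\alpha=2\nu/(2\nu+d)$, we have in both cases
\begin{equation}\label{mat}
v_t(x)\asymp\min\{1,(t/\pi(x))^\alpha\},\qquad x\in\X,\quad t>0.
\end{equation}
The upper bound follows from (\ref{Vsup}) and the Gagliardo--Nirenberg inequality $f(x)^2\le c\|f\|_\HH^{2(1-\alpha)}\|f\|_{L^2(Q)}^{2\alpha}$, on a unit cube $Q\subset\X$ containing $x$. For the lower bound, insert in (\ref{Vsup}) a smooth bump centered at $x$ of width $\min\{1,(t/\pi(x))^{1/(2\nu+d)}\}$.

By (\ref{mat}) there is a constant $L$ such that $v_{Lt}(x)\ge2v_t(x)$ whenever $\pi(x)\ge Lt$. Then (\ref{concave}) gives
\begin{equation}\label{dot}
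\dot v_t(x)\asymp v_t(x)\qquad\text{when }\pi(x)\ge Lt .
\end{equation}

\paragraph{Example 1 (Heavy-tailed designs)}
Let $\pi(x)\asymp(1+|x|)^{-d-\gamma}$ with $\gamma>0$, and fix the noise variance. We show that \emph{$\IMSE/e_\tau\to1$ in probability if and only if $\gamma\ge2\nu$}.

Put $\beta=\gamma/(d+\gamma)$. Integrating (\ref{mat}) as $t\to0$ gives
\[
e_t\asymp\begin{cases}t^\alpha,&\gamma>2\nu,\\ t^\alpha\log(1/t),&\gamma=2\nu,\\ t^\beta,&\gamma<2\nu,\end{cases}
\qquad\qquad \int v_t^2\,d\mu=O\big(t^{2\alpha}\log(1/t)+t^\beta\big).
\]
If $\gamma\ge2\nu$, then $\beta\ge\alpha$, and (\ref{crit}) follows from $\dot v_t\le v_t$. If $\gamma<2\nu$, consider the shell $\delta\le|x|\,t^{1/(d+\gamma)}\le2\delta$ for a small fixed $\delta$. It has mass of order $t^\beta\asymp e_t$, and $v_t\dot v_t\asymp1$ on it by (\ref{mat}) and (\ref{dot}). So (\ref{crit}) fails. For instance, the approximation is not asymptotically exact for the Mat\'ern-$\frac32$ kernel with a Cauchy design on $\R$.

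\paragraph{Example 2 (The cube, at every noise level)}
Let $\X=[0,1]^d$, let $n\to\infty$ and $\tau\to0$, and put $\vartheta=\tau^\alpha/s$. We show that, uniformly in $x\in\X$,
\[
\E\sigma^2(x)/v_\tau(x)-1\asymp\vartheta\qquad\text{when }\vartheta\le1 .
\]
Let $\rho_j=\tau^{-\alpha}\sup_\X h_j$. Since $n/(n-j+1)\le j$, the recursion (\ref{CF}) gives $h_j\le v_t$ with $t=\tau j^2(1+\rho_{j+1})$. By (\ref{mat}),
\[
1+\rho_j\le c\,j^2(1+\rho_{j+1})^\alpha,\qquad \rho_{n+1}=\kappa\tau^{-\alpha}\le\kappa n^{\alpha/(1-\alpha)} .
\]
Taking logarithms and iterating shows that $\rho_2$ is bounded. Hence $h_1\le(1+\rho_2\vartheta)v_\tau$, which is the upper estimate. For any $\vartheta$, (\ref{mat}) and (\ref{dot}) give $D_\tau/v_\tau\asymp\vartheta/(1+\vartheta)$. As $1/n=o(\vartheta)$, the lower estimate follows from (\ref{rem}).

Together with Theorem \ref{T2}(i) and the bound (\ref{L1}) below, this shows that $\sigma^2(x)/v_\tau(x)\to1$ in probability if and only if $\vartheta\to0$, that is, $s\,n^{2\nu/d}\to\infty$.

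\paragraph{Example 3 (No criterion of the same kind for vanishing noise)}
One may ask whether Theorem \ref{T2}(ii) holds without a bound on $r$, perhaps under another condition on the functions $v_t$. No such condition can be both necessary and sufficient.

Compare the white kernel on $m$ equally likely points with the kernel $\langle x,x'\rangle$ under the uniform law on the unit sphere of $\R^m$. Both have $m$ eigenvalues equal to $1/m$. In both, $v_t$ is the constant $mt/(1+mt)$, and the functions $h_j$ and $D_\tau$ are also the same constants. Take $n=\lceil m\sqrt{\log m}\,\rceil$ and $s=1/m$, and let $m\to\infty$. Then $e_\tau=1/(n+1)$ and $\bar D_\tau/e_\tau\le m/n\to0$.

For the white kernel, some point is unobserved with probability tending to one. Then $\IMSE\ge1/m$, so $\IMSE/e_\tau\to\infty$ in probability.

For the sphere, write $x_i=G_i/|G_i|$ with $G_i$ standard Gaussian. We have $\E[\sum_iG_iG_i^T\mid x_1,\dots,x_n]=m\sum_ix_ix_i^T$. Jensen's inequality and the mean of the inverse Wishart law give
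\[
\E\,\IMSE\le\frac sm\,\E\tr\Big(\sum_ix_ix_i^T\Big)^{-1}\le\frac{sm}{n-m-1}=\frac1{n-m-1}.
\]
So $\IMSE/e_\tau\to1$ in $L^1$, by (\ref{L1}).

\section{Conclusion}

The expected error of Gaussian process regression lies between two explicit white-noise errors, for every bounded continuous kernel and every design measure. When the noise is bounded below, these bounds decide whether the eigenvalue formula of \cite{OV99,LG12} is asymptotically exact. The worst possible ratio is $C(r)$, and it is reached by a design on which the values of the process are independent.

Two limitations remain. We have not shown that the term $B(r)/n$ can be removed from (\ref{sharp}). For vanishing noise and a general kernel, we give a necessary condition and a sharp upper bound but no equivalence. Example 3 shows that an equivalence would need more information than the eigenvalues and the functions $v_t$.

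\appendix

\section{Proof of the main theorem}\label{AppA}

\subsection{Proof of Theorem \ref{T1}: the quadratic form}

Let $y_1,\dots,y_n$ be independent copies of a bounded random vector $y\in\HH$. Let $A$ be a bounded positive operator with bounded inverse, and put $S=A+\sum_iy_i\otimes y_i$. We write $\preceq$ for the order on self-adjoint operators. For $a\in\HH$ and any bounded $\HH$-valued function $f$ of $y_1,\dots,y_n$,
\begin{equation}\label{var}
\langle a,\E S^{-1}a\rangle\ge2\langle a,\E f\rangle-\E\langle f,Sf\rangle ,
\end{equation}
with equality for $f=S^{-1}a$.

Write the Hoeffding decomposition $f=\sum_{J\subset\{1,\dots,n\}}f_J$. The component $f_J$ is bounded, depends only on $(y_l)_{l\in J}$, and has mean zero in each of these variables. In particular $f_\emptyset=\E f$. For fixed $y_i$, the terms $f_J+f_{J\cup\{i\}}$ with $i\notin J$ are the Hoeffding components of $f$ in the other variables. By orthogonality,
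\begin{equation}\label{hoef}
\E\langle f,Sf\rangle=\sum_Jq_J,\qquad q_J=\E\langle f_J,Af_J\rangle+\sum_{i\notin J}\E\langle y_i,f_J+f_{J\cup\{i\}}\rangle^2 .
\end{equation}

For the regression problem we take
\begin{equation}\label{norm}
A=(I+\Sigma/\tau)^{-1},\qquad a_x=A^{1/2}\psi_x,\qquad y_i=a_{x_i}/\sqrt s .
\end{equation}
Then $\E S=I$, $|a_x|^2=v_\tau(x)$ and $\sigma^2(x)=\langle a_x,S^{-1}a_x\rangle$. Moreover,
\begin{equation}\label{Vnorm}
V[w](x)=\Big\langle a_x,\Big(A+\int w(x')\,a_{x'}\otimes a_{x'}\,d\mu(x')\Big)^{-1}a_x\Big\rangle .
\end{equation}

\subsection{Proof of Theorem \ref{T1}: the lower bound}

We prove that, for any $A$ and $y$ such that $\E S=I$,
\begin{equation}\label{low}
\E S^{-1}\succeq\big(A+(n+1)U\big)^{-1},\qquad U=\E\frac{y\otimes y}{1+|y|^2}.
\end{equation}
By (\ref{Vnorm}), this gives the first inequality in (\ref{sandwich}).

Let $P=\E\,y\otimes y$, so that $A+nP=I$ and $P\preceq I/n$. For a unit vector $g$, Jensen's inequality gives
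\[
\langle g,Ug\rangle\le\E\frac{\langle y,g\rangle^2}{1+\langle y,g\rangle^2}\le\frac1{n+1}.
\]
Thus $n(I-U)^{-1}\preceq(n+1)I$.

Now take any $g\in\HH$, and put $g'=(I-U)^{-1}g$ and $\chi(y)=-\langle y,g'\rangle\,y/(1+|y|^2)$. The mean of $\chi$ is $\bar\chi=-Ug'$, so $g-\bar\chi=g'$. For $f=g+\sum_i(\chi(y_i)-\bar\chi)$, formula (\ref{hoef}) and the bound $A+(n-1)P\preceq I$ give
\begin{align*}
\E\langle f,Sf\rangle&=\langle g,Ag\rangle+n\E\langle y,g'+\chi\rangle^2+n\E\big\langle\chi-\bar\chi,(A+(n-1)P)(\chi-\bar\chi)\big\rangle\\
&\le\langle g,Ag\rangle+n\big(\E\langle y,g'+\chi\rangle^2+\E|\chi|^2-|\bar\chi|^2\big)\\
&=\langle g,Ag\rangle+n\langle g',(U-U^2)g'\rangle\\
&=\big\langle g,(A+nU(I-U)^{-1})g\big\rangle\ \le\ \big\langle g,(A+(n+1)U)g\big\rangle .
\end{align*}
Inserting this in (\ref{var}) and maximizing over $g$ proves (\ref{low}). $\blacksquare$

\subsection{Proof of Theorem \ref{T1}: the upper bound}

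Define operators
\[
H_{n+1}=A^{-1},\qquad H_j=\Big(A+(n-j+1)\,\E\frac{y\otimes y}{1+j\langle y,H_{j+1}y\rangle}\Big)^{-1},\quad j=n,\dots,1.
\]
Under (\ref{norm}), a downward induction using (\ref{Vnorm}) shows that $\langle a_x,H_ja_x\rangle=h_j(x)$. It is therefore enough to prove that $\E S^{-1}\preceq H_1$.

For a real number $t$ and vectors $y,g$, the Cauchy--Schwarz inequality applied to $t=(t+\langle y,g\rangle)-\langle y,g\rangle$ gives
\begin{equation}\label{CS}
(t+\langle y,g\rangle)^2+\frac1j\langle g,H_{j+1}^{-1}g\rangle\ \ge\ \frac{t^2}{1+j\langle y,H_{j+1}y\rangle}.
\end{equation}
Put $\mathcal E_j=\sum_{|J|=j}\E\langle f_J,H_{j+1}^{-1}f_J\rangle$. For $|J|=j-1$ and $i\notin J$, apply (\ref{CS}) with $y=y_i$, $t=\langle y_i,f_J\rangle$ and $g=f_{J\cup\{i\}}$. Then take expectations and sum over the pairs $(J,i)$. Each set of size $j$ occurs $j$ times as $J\cup\{i\}$. Each $J$ has $n-j+1$ indices outside it, and for these $y_i$ is independent of $f_J$. We obtain
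\[
\mathcal E_j+\sum_{|J|=j-1}q_J\ \ge\ \mathcal E_{j-1},\qquad j=1,\dots,n .
\]
Since $\mathcal E_n=q_{\{1,\dots,n\}}$, adding these inequalities gives $\E\langle f,Sf\rangle\ge\mathcal E_0=\langle\E f,H_1^{-1}\E f\rangle$. With $f=S^{-1}a$, the equality case of (\ref{var}) now yields
\[
\langle a,\E S^{-1}a\rangle\le2\langle a,\E f\rangle-\langle\E f,H_1^{-1}\E f\rangle\le\langle a,H_1a\rangle .\qquad\blacksquare
\]

\section{Proof of Theorem \ref{T2}}\label{AppB}

We use (\ref{norm}) and put
\[
R=n\,\E\Big[\frac{|y|^2}{1+|y|^2}\,y\otimes y\Big],\qquad\text{so that}\quad \langle a_x,Ra_x\rangle=D_\tau(x).
\]

\subsection{The remainder}

We have $A+(n+1)U=I-R+U$ and $U\preceq I/n$. Since $M^{-1}\succeq2I-M$ for every positive invertible $M$, (\ref{low}) gives $\E S^{-1}\succeq I+R-I/n$.

For the upper bound, $h_4\le\kappa$ and (\ref{concave}) give $h_3\le\frac n{n-2}(1+3r)v_\tau\le3(1+3r)v_\tau$. Hence $s+2h_3\le s(1+6(1+3r)\theta)$ on $\X$, and (\ref{concave}) gives $h_2\le\rho v_\tau$. Now $H_1=(I-R')^{-1}$, where
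\[
R'=n\,\E\Big[\frac{h_2(x_1)}{s+h_2(x_1)}\,y_1\otimes y_1\Big].
\]
This operator satisfies $R'\preceq\rho R$ and $R'\preceq\frac{\rho\theta}{1+\rho\theta}I$. Therefore $H_1-I\preceq(1+\rho\theta)R'\preceq\rho(1+\rho\theta)R$. Evaluating both bounds at $a_x$ proves (\ref{rem}), and integration gives the version for the IMSE.

\subsection{The criterion}

Let $Q$ be $a_x\otimes a_x/v_\tau(x)$ in the pointwise case and $e_\tau^{-1}\int a_x\otimes a_x\,d\mu(x)$ in the integrated case. It is positive and has trace one. Put
\[
F=\tr QS^{-1},\qquad Y=\tr QS,\qquad \delta=\tr QR .
\]
Then $F$ is $\sigma^2(x)/v_\tau(x)$ or $\IMSE/e_\tau$, and $\delta$ is $D_\tau(x)/v_\tau(x)$ or $\bar D_\tau/e_\tau$. We have $\E Y=1$, and $F\ge1/Y\ge2-Y$ by convexity.

\emph{Proof of (ii).} Let $\varepsilon=\E F-1$. By Cauchy--Schwarz, $(\E|Y-1|)^2\le\E[(Y-1)^2/Y]\le\varepsilon$. Also $(1-F)_+\le(Y-1)_+$. Hence, at any noise level,
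\begin{equation}\label{L1}
\E|F-1|=\varepsilon+2\E(1-F)_+\le\varepsilon+\sqrt\varepsilon .
\end{equation}
If $r$ is bounded, (\ref{rem}) gives $\varepsilon=O(\delta)$, and (ii) follows.

\emph{Proof of (i).} Apply (\ref{low}) to $(S+I)/2$, that is, with $(A+I)/2$ and $y/\sqrt2$ in place of $A$ and $y$. Since
\[
\frac{A+I}2+(n+1)\,\E\frac{y\otimes y}{2+|y|^2}\ \preceq\ I-\frac R4+\frac I{2n},
\]
we get $2\E(S+I)^{-1}\succeq I+R/4-I/(2n)$. Let $X=\tr Q(S-I)^2(S+I)^{-1}$. The identity $(t-1)^2/(t+1)=t-3+4/(t+1)$ shows that $\E X\ge\delta/2-1/n$. On the other hand,
\[
0\le X\le\min\{F+Y-2,\ Y+1\}.
\]
Suppose that $F\to1$ in probability. Then $Y\ge1/F$ gives $\E(1-Y)_+\to0$, and since $\E Y=1$ we have $Y\to1$ in $L^1$. So $X$ tends to $0$ in probability and is uniformly integrable. Hence $\E X\to0$ and $\delta\to0$. $\blacksquare$

\section{Proof of Theorem \ref{T3}}\label{AppC}

\subsection{Birth and death chains, and Proposition \ref{P2}}\label{SecBD}

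Consider a chain on $\{0,1,\dots\}$ started at $0$. It jumps from $j-1$ to $j$ at a bounded rate $t_j$, and from $j$ to $j-1$ at rate $j$. Let $X$ be its position at an independent exponential time $T$ of rate $\varsigma>0$, and put $\eta_j=\PP(X=j-1)/\PP(X\ge j-1)$. The following facts are classical, and we include the short proof.

\begin{lem}\label{BD}
If $t_1,\dots,t_j>0$, then $1/\eta_j=1+t_j/(\varsigma+j\eta_{j+1})$. Moreover:
\begin{enumerate}
\item[(a)] If $t_j=t$ for all $j$, then $\eta_1=\E[\varsigma/(\varsigma+N_t)]$ and
\[
t\,\partial_t\eta_j=(1-\eta_j)\big((j-1)\eta_j-j\eta_{j+1}\big).
\]
\item[(b)] If $t_j=p\,(n-j+1)_+$, then $\eta_{n+1}=1$ and $\eta_1=\E[\varsigma/(\varsigma+(1+p)N)]$, where $N$ has law $\Bin(n,p/(1+p))$.
\end{enumerate}
\end{lem}

\emph{Proof.} Comparing the expected numbers of jumps $j-1\to j$ and $j\to j-1$ before time $T$ gives
\[
t_j\PP(X=j-1)-j\PP(X=j)=\varsigma\,\PP(X\ge j).
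\]
This is the recursion.

In case (a), given $T$, the variable $X$ is Poisson with mean $t(1-\mathrm e^{-T})$. Hence $\PP(X=0)=\E\,\mathrm e^{-TN_t}$. We also have $t\partial_t\PP(X\ge j)=j\PP(X=j)$, which gives the derivative of $\eta_j$.

In case (b), the chain is a sum of $n$ independent two-state chains with rates $p$ and $1$. Hence $\PP(X=0)=\E\big(\frac{1+p\,\mathrm e^{-(1+p)T}}{1+p}\big)^n=\E\,\mathrm e^{-(1+p)TN}$. In both cases it remains to integrate over $T$. $\blacksquare$

\medskip
\emph{Proof of Proposition \ref{P2}.} For $0\le\omega\le1$ we have $I+\omega\Sigma/\tau\succeq(1-b+b\omega)(I+\Sigma/\tau)$, and therefore $V[\omega/\tau]\le v_\tau/(1-b+b\omega)$. By downward induction in (\ref{CF}), $h_j\le\rho_jv_\tau$, where
\[
\rho_{n+1}=\frac1{1-b},\qquad \frac1{\rho_j}=1-b+\frac{b(n-j+1)}{n+jmb\rho_{j+1}} .
\]
The numbers $(1-b)\rho_j$ satisfy the recursion of Lemma \ref{BD}(b) with $p=1/m$ and $\varsigma=n(1-b)/(mb)$. So $\rho_1=W(n,m+1,b)$.

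For the second inequality, let $N\sim\Bin(n,1/(m+1))$. The event $N=0$ gives the last term. For $N\ge1$, use $1/(1-b+bz)\le1-b+b/z$ with $z=(m+1)N/n$, and
\[
\E\frac{\mathbf 1_{N\ge1}}N\le\E\Big[\frac1{N+1}+\frac3{(N+1)(N+2)}\Big]\le\frac{m+1}n+\frac{3(m+1)^2}{n^2}.\qquad\blacksquare
\]

\subsection{A maximum principle for the weights}

\begin{lem}\label{weights}
Suppose that $\kappa\le1$. Let $t>0$, let $w$ be measurable with $0<w_0\le w\le1$, and put $h=V[w/t]$. Then
\[
\int\frac{wh}{1-(1-w)h}\,d\mu\le e_t .
\]
\end{lem}

\emph{Proof.} Approximate $x\mapsto(\psi_x,w(x))$ pointwise by simple functions with values in the unit ball times $[w_0,1]$. The denominator is at least $w_0$, so both sides converge by dominated convergence. We may thus assume that there are finitely many vectors $\psi_i$, with masses $\mu_i>0$ and weights $w_i$. Zero vectors can be discarded.

Let $H=(I+t^{-1}\sum_i\mu_iw_i\,\psi_i\otimes\psi_i)^{-1}$. Put $g_{il}=\langle\psi_i,H\psi_l\rangle$, $h_i=g_{ii}$ and $d_i=1-(1-w_i)h_i$. The left side is $\Phi(w)=\sum_i\mu_iw_ih_i/d_i$. Since $\partial h_i/\partial w_l=-\mu_lg_{il}^2/t$, we have
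\[
\frac1{\mu_l}\frac{\partial\Phi}{\partial w_l}=\frac{h_l(1-h_l)}{d_l^2}-\frac1t\sum_i\frac{\mu_iw_ig_{il}^2}{d_i^2}.
\]
As $|\psi_l|\le1$, we have $h_l\le|H\psi_l|$, so
\[
\frac1t\sum_i\mu_iw_ig_{il}^2=\langle\psi_l,(H-H^2)\psi_l\rangle\le h_l(1-h_l).
\]
Hence $\partial\Phi/\partial w_l\ge0$ for any index $l$ that minimizes $d_l$. Unless all the weights equal $1$, such an index has $d_l<1$ and thus $w_l<1$. It follows that, for every $\varepsilon>0$, the maximum of $\Phi(w)+\varepsilon\sum_iw_i$ over $w_0\le w_i\le1$ is attained at $w=1$. Letting $\varepsilon\to0$ gives $\Phi(w)\le\Phi(1)=e_t$. $\blacksquare$

\subsection{The scalar inequality}

For $0\le u\le1$ and $z\ge0$, let $\Psi(u,z)=u(1+z)/(1+uz)$.

\begin{lem}\label{scalar}
For each $r>0$ there are numbers $c_j>0$, decaying geometrically and with $\sum_{j\ge1}c_j=C(r)$, that have the following property. If $u_j,h_j\in[0,1]$ satisfy $h_j=\Psi(u_j,jrh_{j+1})$ for all $j\ge1$, then
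\[
h_1\le\sum_{j\ge1}c_ju_j .
\]
\end{lem}

\emph{Proof. Step 1: the extremal sequence.} Take $\varsigma=1/r$ in Lemma \ref{BD}(a), and put $u=1/(1+rt)$ and $z_j=jr\eta_{j+1}$. The recursion becomes $\eta_j=\Psi(u,z_j)$, and the function maximized in (\ref{Cr}) is $\eta_1/u$. This function exceeds $1$ by Jensen's inequality and tends to $1$ at both ends of $(0,\infty)$. So it has an interior maximizer $t$, which we fix.

We have $u<\eta_j<1$. The sequence $\eta_j$ is nondecreasing. Indeed, $\eta_{j+1}<\eta_j$ implies $z_{j+1}<z_j$, and hence $\eta_{j+2}<\eta_{j+1}$. By induction $z_i$ would then decrease for $i\ge j$, which contradicts $z_i\ge iru$.

With $\xi=ru=1/(\varsigma+t)$, the recursion also reads
\begin{equation}\label{rec}
\eta_j-u=j\xi\,\eta_{j+1}(1-\eta_j).
\end{equation}
Stationarity of $(\varsigma+t)\eta_1$ means that $t\eta_1=(\varsigma+t)(1-\eta_1)\eta_2$. The recursion gives $t\eta_1=(1-\eta_1)(\varsigma+\eta_2)$. Therefore
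\begin{equation}\label{stat}
u=\eta_2(1-\xi),\qquad\text{and in particular }\xi<1 .
\end{equation}
Now (\ref{rec}) with $j=2$ gives $\eta_3=\eta_2/(2(1-\eta_2))$, so $\eta_3\ge\eta_2$ forces $\eta_2\ge1/2$. With $j=3$ it gives $\xi\eta_3\le\eta_3-u\le3\xi(1-\eta_3)$, so $\eta_3\le3/4$. Thus
\begin{equation}\label{range}
1/2\le\eta_2\le3/5 .
\end{equation}

\emph{Step 2: the coefficients.} The tangent plane of $\Psi$ at $(u,z_j)$ is $(u',z)\mapsto\alpha_ju'+\beta_jz+\gamma_j$, where
\[
\alpha_j=\frac{1+z_j}{(1+uz_j)^2}=\frac{\eta_j(1-\eta_j)}{u(1-u)},\qquad
\beta_j=\frac{u(1-u)}{(1+uz_j)^2}=\frac{\eta_j(1-\eta_j)}{1+z_j},
\]
\begin{equation}\label{corner}
\gamma_j=\frac{(2\eta_j-1)(\eta_j-u)}{1-u},\qquad \gamma_j+\alpha_j-1=\frac{(1-2u)(1-\eta_j)(\eta_j-u)}{u(1-u)} .
\end{equation}
Put $\omega_1=1$, $\omega_{j+1}=jr\beta_j\omega_j$ and $c_j=\omega_j\alpha_j$. Since $\eta_j\le\eta_{j+1}$, we have $jr\beta_j\le1-\eta_j\le1-u$. So $\omega_j$ and $c_j$ decay geometrically.

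Differentiating $\eta_j=\Psi(u,jr\eta_{j+1})$ with respect to $u$ gives $\omega_j\eta_j'=c_j+\omega_{j+1}\eta_{j+1}'$. By Lemma \ref{BD}(a), $\eta_j'=O(j)$. Hence $\sum_jc_j=\eta_1'$, which equals $\eta_1/u=C(r)$ at the maximizer. Summing $\omega_j\eta_j=c_ju+\omega_{j+1}\eta_{j+1}+\omega_j\gamma_j$ over $j$ then gives
\begin{equation}\label{zero}
\sum_{j\ge1}\omega_j\gamma_j=0 .
\end{equation}
If $\eta_1>1/2$, all the $\gamma_j$ would be positive. Therefore $u<\eta_1\le1/2$.

\emph{Step 3: the levels $j\ge2$.} Define $\varphi_j(z)=\max_{0\le u'\le1}(\Psi(u',z)-\alpha_ju')$. Write
\[
\zeta=\sqrt{1+z},\qquad \zeta_j=\sqrt{1+z_j},\qquad \bar\zeta_j=\max\{\alpha_j,1/\alpha_j\}^{1/2}.
\]
The function $\Psi$ is concave in $u'$, with slopes $1+z$ at $0$ and $1/(1+z)$ at $1$. Hence
\[
\varphi_j(z)=(1-\alpha_j)_+\ \text{ if }\zeta\le\bar\zeta_j,\qquad \varphi_j(z)=(\zeta-\sqrt{\alpha_j})^2/z\ \text{ if }\zeta>\bar\zeta_j .
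\]
For $z=z_j$ the maximizer is $u\in(0,1)$. So $\zeta_j>\bar\zeta_j$, and $\beta_jz+\gamma_j$ is the tangent to $\varphi_j$ at $z_j$.

It follows that the left side of (\ref{quartic}) below is a quartic in $\zeta$ with a double root at $\zeta_j$. It has leading coefficient $\beta_j$, no cubic term, and linear coefficient $2\sqrt{\alpha_j}$. These facts determine it:
\begin{equation}\label{quartic}
z(\beta_jz+\gamma_j)-(\zeta-\sqrt{\alpha_j})^2=\beta_j(\zeta-\zeta_j)^2\Big[(\zeta+\zeta_j)^2-\frac{\zeta_j^2}{\eta_j(1-u)}\Big].
\end{equation}

For $j\ge2$ we have $u<1/2\le\eta_j$, so $\gamma_j\ge(1-\alpha_j)_+$ by (\ref{corner}). Thus $\varphi_j(z)\le\beta_jz+\gamma_j$ for $\zeta\le\bar\zeta_j$, and the left side of (\ref{quartic}) is nonnegative at $\zeta=\bar\zeta_j$. The bracket is then nonnegative at $\bar\zeta_j$, and it increases with $\zeta$. So $\varphi_j(z)\le\beta_jz+\gamma_j$ for all $z\ge0$. In other words, $\Psi$ lies below its tangent plane, and
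\[
\omega_jh_j\le c_ju_j+\omega_{j+1}h_{j+1}+\omega_j\gamma_j,\qquad j\ge2 .
\]
From now on $z=rh_2$. Summing over $j\ge2$ and using (\ref{zero}), we obtain
\begin{equation}\label{tail}
\beta_1z+\gamma_1\le\Xi,\qquad\text{where }\ \Xi=\sum_{j\ge2}c_ju_j .
\end{equation}

\emph{Step 4: the first level.} Since $h_1\le c_1u_1+\varphi_1(z)$, it remains to show that $\varphi_1(z)\le\Xi$. Write $p=\eta_1$, $q=\eta_2$, $\rho=\zeta/\zeta_1$ and $\rho_0=\sqrt{\alpha_1}/\zeta_1$. From (\ref{stat}) and $p=\Psi(u,z_1)$ we get
\[
\zeta_1^2=\frac qu,\qquad \rho_0=\frac1{1+\xi q}=\frac{1-p}{1-u}=\frac pq .
\]
Put $\Delta=(p-u)(1-p-u)$. Then $\Delta>0$ and $\alpha_1-1=\Delta/(u(1-u))$, so $\alpha_1>1$.

If $\rho\le\rho_0$, then $\varphi_1(z)=0\le\Xi$. If $\rho>\rho_0$ and $(1+\rho)^2\ge1/(p(1-u))$, the claim follows from (\ref{quartic}) and (\ref{tail}). So assume that $\rho>\rho_0$ and $(1+\rho)^2<1/(p(1-u))$.

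The bound $q\ge1/2$ is equivalent to $1-2p\le p(1-2u)$. Therefore
\begin{align*}
2(1+\rho_0)(\rho-\rho_0)&\le\frac1{p(1-u)}-(1+\rho_0)^2\\
&=\frac{(1-p-u)\big(1-2p-p(1-p-u)\big)}{p(1-u)^2}\ \le\ \frac\Delta{(1-u)^2}.
\end{align*}
Using $(1+\rho_0)(1-u)=2-p-u$ and $q\rho_0=p$, we deduce that
\[
\frac z{\zeta_1^2}=\rho^2-\rho_0^2+\frac\Delta{q(1-u)}\ \ge\ (\rho-\rho_0)\Big(2\rho_0+\frac{2(2-p-u)}q\Big)=\frac{2(2-u)}q\,(\rho-\rho_0).
\]
Hence
\[
\varphi_1(z)=\frac{\zeta_1^2(\rho-\rho_0)^2}z\le\frac{z\,uq}{4(2-u)^2}.
\]
On the other hand, $c_2=r\beta_1\alpha_2=r\rho_0^2\,q(1-q)$ and $h_2\le(1+2r)u_2$. Since $r=\xi/u$,
\[
\Xi\ge c_2u_2\ge\frac{z\,uq\,\rho_0^2(1-q)}{u+2\xi}.
\]
It is therefore enough to check that $4\rho_0^2(1-q)(2-u)^2\ge u+2\xi$. By (\ref{stat}) and (\ref{range}), we have $\rho_0\ge5/8$, $1-q\ge2/5$ and $\xi\le1-5u/3$. Thus
\[
4\rho_0^2(1-q)(2-u)^2\ge\tfrac58(2-u)^2\ge\tfrac52(1-u)\ge2-\tfrac73u\ge u+2\xi .\qquad\blacksquare
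\]

\subsection{Proof of Theorem \ref{T3}: the upper bound}

Dividing $k$ and $s$ by $\kappa$, we may assume that $\kappa=1$ and $s=1/r$. Extend (\ref{CF}) by $h_j(x)=k(x,x)$ for all $j>n$, and put
\[
w_j=\frac1{1+jrh_{j+1}},\qquad u_j=\frac{w_jh_j}{1-(1-w_j)h_j}=\frac{h_j}{1+jrh_{j+1}(1-h_j)} .
\]
Then $0\le u_j\le h_j\le1$ and $h_j=\Psi(u_j,jrh_{j+1})$ at every point.

For $j\le n$ we have $h_j=V[w_j/\tau_j]$ with $\tau_j=s/(n-j+1)$. Lemma \ref{weights} and (\ref{concave}) give
\[
\int u_j\,d\mu\le e_{\tau_j}\le\frac n{n-j+1}\,e_\tau\le\Big(1+\frac{j^2}n\Big)e_\tau .
\]
For $j>n$, the bound $\lambda_0\le1$ gives $\int u_j\,d\mu\le\sum_p\lambda_p\le(1+nr)e_\tau\le(1+rj^2/n)e_\tau$. By Theorem \ref{T1} and Lemma \ref{scalar},
\[
\E\,\IMSE\le\sum_{j\ge1}c_j\int u_j\,d\mu\le\Big(C(r)+\frac{1+r}n\sum_{j\ge1}j^2c_j\Big)e_\tau .
\]
The last series converges and depends only on $r$. This proves (\ref{sharp}). $\blacksquare$

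\subsection{Proof of Theorem \ref{T3}: optimality}

On the integers, the kernel $(1-|x-x'|)_+$ is white. Choose disjoint blocks of integers, the $i$-th of which has $i!$ elements. Give each element of block $i$ the mass $p_i=c/(i!)^2$, where $c=1/(\mathrm e-1)$. At an atom of mass $p$,
\[
v_\tau=\frac1{1+rnp},\qquad \E\sigma^2=\E\frac1{1+r\,\Bin(n,p)} .
\]
Let $t$ be a maximizer in (\ref{Cr}), take $n=\lceil t/p_i\rceil$, and let $i\to\infty$. Block $i$ has mass $c/i!$, and the later blocks have total mass $o(1/i!)$. The earlier blocks contribute at most $\sum_{l<i}l!/(rn)=o(1/i!)$ to $e_\tau$. By the Poisson limit of the binomial law,
\[
e_\tau\sim\frac c{i!}\,\frac1{1+rt},\qquad \E\,\IMSE\ge(1-o(1))\,\frac c{i!}\,\E\frac1{1+rN_t}.
\]
So the upper limit of $\E\,\IMSE/e_\tau$ is at least $C(r)$. By (\ref{sharp}) it equals $C(r)$. $\blacksquare$

\end{document}
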